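# A short proof of the fusion relation for ADE shuffle algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neguț and Tsymbaliuk attached a current to each positive root of a Dynkin quiver and proved a commutation relation for minimal pairs of roots. We give a short proof of their theorem directly from the wheel conditions. A kernel–image induction reduces the required divisibility of Laurent polynomials to two cases, each of which is a single wheel condition. A determinant gives the required property of minimal pairs.

## 1. The theorem

### 1.1. Notation

Let $Q$ be an orientation of an ADE Dynkin diagram, with vertex set $I$, simple roots $\alpha_i$, and positive roots $\Delta^+\subset\mathbb N^I$. For $v,w\in\mathbb N^I$ put

$$|v|=\sum_i v_i,\qquad v\cdot w=\sum_i v_iw_i,\qquad \chi(v,w)=v\cdot w-\sum_{i\to j}v_iw_j .$$

The Cartan form is $(v,w)=\chi(v,w)+\chi(w,v)$, and $\chi(\alpha,\alpha)=1$ for every root $\alpha$.

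Fix $\tau:I\to\mathbb Z$ with $\tau(i)=\tau(j)+1$ for every arrow $i\to j$. Fix a total order on $\Delta^+$ refining the Auslander–Reiten order, which is recalled in §2.1. A pair $\alpha<\beta$ is *minimal* if $\alpha+\beta$ is a root and there are no roots $\alpha<\alpha'<\beta'<\beta$ with $\alpha'+\beta'=\alpha+\beta$.

We work over $\mathbb K=\mathbb Q(q^{1/2})$. A *wheel polynomial of weight $v$* is a Laurent polynomial $r$ in variables $z_{ia}$ ($i\in I$, $1\le a\le v_i$) that is symmetric in the variables of each colour $i$ and satisfies the *wheel conditions*

$$r\big|_{z_{i1}=qt,\ z_{i2}=q^{-1}t,\ z_{j1}=t}=0\qquad\text{for adjacent } i,j .$$

The weight $v$ component $\mathcal S_v$ of the shuffle algebra consists of the functions

$$R=\frac r{D_v},\qquad D_v=\prod_{i\to j}\prod_{a,b}(z_{ia}-z_{jb}),$$

where $r$ is a wheel polynomial of weight $v$. Write $\mathcal S_{v,d}$ for its part of homogeneous degree $d$. The graded dual $\widehat U=\bigoplus_{v,d}\mathcal S_{v,d}^*$ is a completion of the negative half $U^-=U_q(L\mathfrak n^-)$ of the quantum loop group. Its product is described in §2.2.

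For $\alpha\in\Delta^+$, define the current $f_\alpha(x)\in\widehat U[[x^{\pm1}]]$ by

$$\langle R,f_\alpha(x)\rangle=c_\alpha\,R\big|_{z_{ia}=xq^{\tau(i)}}\quad(R\in\mathcal S_\alpha),\tag{1}$$

where

$$c_\alpha=\frac{\kappa^{-\alpha\cdot\alpha}}{q^{-1}-1},\qquad \kappa=q^{1/2}+q^{-1/2}.$$

**Theorem** (Neguț–Tsymbaliuk [NT]). *For every minimal pair $\alpha<\beta$,*

$$f_\alpha(x)f_\beta(y)-f_\beta(y)f_\alpha(x)\,\frac{xq-yq^{-1}}{x-y}=\delta\!\left(\frac xy\right)f_{\alpha+\beta}(x).\tag{2}$$

*Here $\delta(z)=\sum_{n\in\mathbb Z}z^n$, and the fraction is expanded for $|x|\gg|y|$.*

**Normalization.** The explicit specialization map in §3 of the arXiv version of [NT] is

$$R\longmapsto q^{-\sum_{i\to j}\tau(i)\alpha_i\alpha_j}\,\big[xq^{-1/2}(q-q^{-1})\big]^{-\alpha\cdot\alpha}\;r\big|_{z_{ia}=xq^{\tau(i)}},$$

where, in this paragraph only, $\alpha_i$ denotes the $i$th coordinate of $\alpha$. Since $\sum_{i\to j}\alpha_i\alpha_j=\alpha\cdot\alpha-1$, this map is exactly $-x^{-1}$ times (1). In that normalization, (2) is equivalent to the same relation with a factor $-x^{-1}$ on the right. The factor is omitted there, but it is necessary: without it, the two sides paired with $R$ of degree $d$ have degrees $d-2$ and $d-1$. Our constants absorb this factor and make no other change to the theorem.

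### 1.2. Previous work and what is new

Fused currents were introduced by Ding and Khoroshkin [DK]. The pairing between the shuffle algebra and $U^-$ is due to Enriquez [E], and its non-degeneracy is proved in [NT2]. To my knowledge, the only previous proof of the theorem is the one in [NT]. It has three steps.

1. It shows that a minimal pair satisfies $\chi(\alpha,\beta)=-1$ and $\chi(\beta,\alpha)=0$. This uses Baer sums and a case analysis of the decompositions of $\alpha+2\beta$ and $2\alpha+\beta$ into roots.
2. It bounds the poles of a two-variable specialization. This uses the theorem of [NT2] that the shuffle algebra is generated by its one-variable elements, an expansion over total orders of the variables, a multilinear optimization, and a comparison of Ext groups under restriction to subquivers.
3. It computes a residue.

We keep the third step and replace the first two.

The main new ingredient is the induction in Lemma 2. It yields Lemma 3, a divisibility statement for *any* two representations with $\operatorname{Hom}(V,W)=0$, which gives the pole bounds needed for the theorem. None of the tools of step 2 is used, and the shuffle product never appears. In particular, we avoid evaluating individual terms of a shuffle product, which have poles when variables of the same colour coincide. The only result we quote about quantum loop groups is the existence of the non-degenerate pairing. It serves only to interpret $\widehat U$ as a completion of $U^-$.

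Step 1 is replaced by Lemma 1. As in [NT], we first observe that non-split extensions are indecomposable. One determinant then replaces the Baer sums and the case analysis.

Several of the tools are classical. The determinant is the discriminant studied by Buchweitz and Mond [BM], and Lemma 1 is related to the codimension-one theorem for minimal disjoint degenerations (see [BF]). The kernel–image step is familiar from perpendicular categories [GL, S]. Counting linear factors forced by wheel conditions is standard for specialization maps (see, for example, [T]). No result of these papers is needed beyond the textbook facts in §2.1.

## 2. Background

### 2.1. Dynkin quivers

We use the following standard facts about finite-dimensional complex representations of $Q$; see [ASS] and [R, §4].

**(F1)** For representations $V,W$, the map

$$d_{V,W}:\bigoplus_i\operatorname{Hom}(V_i,W_i)\to\bigoplus_{i\to j}\operatorname{Hom}(V_i,W_j),\qquad (g_i)\mapsto(W_{ij}\,g_i-g_jV_{ij})$$

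has kernel $\operatorname{Hom}(V,W)$ and cokernel $\operatorname{Ext}^1(V,W)$. Here $V_{ij},W_{ij}$ are the arrow maps. Thus $\chi=\dim\operatorname{Hom}-\dim\operatorname{Ext}^1$. Moreover, $\operatorname{Ext}^2=0$.

**(F2)** (Gabriel.) The indecomposables $V_\alpha$ are indexed by their dimension vectors $\alpha\in\Delta^+$, and $\operatorname{End}V_\alpha=\mathbb C$.

**(F3)** The Auslander–Reiten order is the partial order generated by $\alpha\ge\beta$ whenever $\operatorname{Hom}(V_\alpha,V_\beta)\ne0$, or equivalently whenever $\chi(\alpha,\beta)>0$. For any total order refining it,

$$\operatorname{Hom}(V_\alpha,V_\beta)\neq0\ \Rightarrow\ \alpha\ge\beta,\qquad \operatorname{Ext}^1(V_\alpha,V_\beta)\ne0\ \Rightarrow\ \alpha<\beta .$$

In particular, these two groups are never both nonzero.

### 2.2. The product on $\widehat U$

Put

$$\zeta_{ij}(x/y)=\frac{x-q^{-(\alpha_i,\alpha_j)}y}{x-y}.$$

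The non-degenerate pairing of [E, NT2] is given on products of the Drinfeld currents $f_i(z)$ of $U^-$ by

$$\langle R,f_{i_1}(z_1)\cdots f_{i_k}(z_k)\rangle=\frac{R(z_1,\dots,z_k)}{\prod_{a<b}\zeta_{i_ai_b}(z_a/z_b)}.\tag{3}$$

Here $z_a$ has colour $i_a$, and the right side is expanded for $|z_1|\ll\dots\ll|z_k|$. Non-degeneracy makes $U^-$ a dense subspace of $\widehat U$ in each degree, for the topology of pointwise convergence with $\mathbb K$ discrete.

Let $R=r/D_{v+w}\in\mathcal S_{v+w}$. Split its variables into groups $z,z'$ of weights $v,w$, and expand for $|z|\ll|z'|$:

$$\frac{R(z,z')}{\prod\zeta_{ij}(z_{ia}/z'_{jb})}=\sum_{n\ge n_0}R_n,\qquad R_n\text{ homogeneous of degree $n$ in } z .$$

The Laurent polynomial $D_v(z)D_w(z')R_n$ is a homogeneous component of the product of $r$ with a colour-symmetric series. It therefore satisfies the wheel conditions in each group, so $R_n\in\mathcal S_v\otimes\mathcal S_w$. By (3), homogeneous $g,g'\in U^-$ of weights $-v,-w$ satisfy

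$$\langle R,gg'\rangle=\sum_n\langle R_n,g\otimes g'\rangle.\tag{4}$$

Only one $n$ contributes, and $R_n$ is a finite sum of tensors. Hence (4) defines the unique continuous extension of the product to $\widehat U$.

In [NT] the completion is presented by infinite sums, multiplied term by term, in which only finitely many terms pair nontrivially with any given $R$. The currents are defined there by identifying that completion with the graded dual $\widehat U$. Applying (4) term by term shows that the two products agree.

## 3. Minimal pairs

**Lemma 1.** *Let $\alpha<\beta$ be a minimal pair. Then $\chi(\alpha,\beta)=-1$ and $\chi(\beta,\alpha)=0$. There is an exact sequence*

$$0\to V_\beta\to V_{\alpha+\beta}\to V_\alpha\to0,$$

*and $\operatorname{Ext}^1(V_\alpha,V_{\alpha+\beta})=0$.*

*Proof.* Put $A=V_\alpha$, $B=V_\beta$ and $\theta=\alpha+\beta$. Since $(\alpha,\beta)=-1$, (F3) gives

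$$\dim\operatorname{Ext}^1(A,B)=-\chi(\alpha,\beta)=1+\chi(\beta,\alpha)\ge1.\tag{5}$$

*Step 1: in a non-split extension $0\to B\to X\to A\to0$, the middle term is indecomposable.*

Let $Y$ be an indecomposable summand of $X$. The map $Y\to A$ is not an isomorphism, since the sequence does not split. It is not zero either. Otherwise $Y$ would be a summand of $B$, hence equal to $B$, and the sequence would split. Dually, $B\to Y$ is neither zero nor an isomorphism. By (F2) and (F3), the dimension vectors $\theta_1,\dots,\theta_k$ of the indecomposable summands of $X$ lie strictly between $\alpha$ and $\beta$.

Suppose $k\ge2$. As $\sum_s(\theta,\theta_s)=2$, we may assume $(\theta,\theta_1)>0$. Then $\theta'=\theta-\theta_1=\theta_2+\dots+\theta_k$ is a positive root. Since $\chi(\theta',\theta')=1$, there are $s,t\geq 2$ with $\chi(\theta',\theta_s)>0$ and $\chi(\theta_t,\theta')>0$. Hence $\theta_s\le\theta'\le\theta_t$. So $\theta_1$ and $\theta'$ lie strictly between $\alpha$ and $\beta$, and they are distinct because their sum $\theta$ is a root. This contradicts minimality.

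*Step 2: $\operatorname{Ext}^1(A,B)$ is one-dimensional.*

Choose a complement $E\cong\operatorname{Ext}^1(A,B)$ to the image of $d_{A,B}$. For $\eta\in E$, let $X_\eta$ be the corresponding extension, with spaces $X_i=B_i\oplus A_i$ and arrow maps

$$\begin{pmatrix}B_{ij}&\eta_{ij}\\0&A_{ij}\end{pmatrix}.$$

Because $\chi(\theta,\theta)=1$, the map

$$\Big(\bigoplus_i\operatorname{End}X_i\Big)\Big/\mathbb C\cdot\mathrm{id}\ \longrightarrow\ \bigoplus_{i\to j}\operatorname{Hom}(X_i,X_j)$$

induced by $d_{X_\eta,X_\eta}$ is between spaces of equal dimension. Its determinant is a polynomial on $E$ that vanishes exactly when $\operatorname{End}X_\eta\ne\mathbb C$. By Step 1 and (F2), its zero set is $\{0\}$. A complex polynomial in two or more variables has no isolated zero, so $\dim E=1$.

Now (5) gives the two values of $\chi$, and Step 1 gives the exact sequence. Finally, $\chi(\alpha,\theta)=1-1=0$, so $\operatorname{Ext}^1(V_\alpha,V_\theta)=0$ by (F3). ∎

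## 4. Reduction to a single wheel

**Lemma 2.** *Let $\mathcal G\subset\mathbb N^I\times\mathbb N^I$ have the following properties.*

- **(a)** *It contains every $(v,w)$ with $v\cdot w=0$.*
- **(b)** *It contains $(\alpha_i+\alpha_j,\alpha_j)$ and $(\alpha_i,\alpha_i+\alpha_j)$ for every arrow $i\to j$.*
- **(c)** *It is closed under addition in either argument, the other argument being fixed.*

*If representations $V,W$ have dimension vectors $v,w$ and $\operatorname{Hom}(V,W)=0$, then $(v,w)\in\mathcal G$.*

*Proof.* We use induction on $|v|+|w|$, for all $Q$ and $\mathcal G$ at once. The hypotheses are preserved if we replace $(Q,V,W)$ by $(Q^{\mathrm{op}},W^*,V^*)$ and transpose $\mathcal G$. So we may assume $|v|\ge|w|$. If $W=0$, use (a). If $W$ is decomposable, apply induction to its summands and use (c).

Suppose $W$ is the simple representation at a vertex $j$. Then $\operatorname{Hom}(V,W)=0$ says that $\bigoplus_{i\to j}V_i\to V_j$ is surjective, so $v_j\le\sum_{i\to j}v_i$. Hence $v$ is a sum of $v_j$ vectors of the form $\alpha_i+\alpha_j$ with $i\to j$, and one vector of $\mathbb N^I$ whose $j$th coordinate is zero. Now (a), (b) and (c) give $(v,w)\in\mathcal G$.

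In the remaining case, $W$ is indecomposable and $w$ is a non-simple positive root. Write $w=\alpha+\beta$ with positive roots $\alpha<\beta$ and $\alpha$ as large as possible. This pair is minimal, so Lemma 1 gives

$$0\to B\to W\to A\to0,\qquad A,B\neq0,\qquad \operatorname{Ext}^1(A,W)=0 .$$

We have $\operatorname{Hom}(V,B)=0$ because $B\subset W$. If also $\operatorname{Hom}(V,A)=0$, apply induction to $(V,A)$ and $(V,B)$, and use (c).

Otherwise, choose a nonzero map $V\to A$, with kernel $K$ and image $J$. Both are nonzero, since $\dim A<|w|\le|v|$. As $J$ is a quotient of $V$, we have $\operatorname{Hom}(J,W)=0$. As $J\subset A$ and $\operatorname{Ext}^2=0$, we have $\operatorname{Ext}^1(J,W)=0$. The exact sequence

$$0=\operatorname{Hom}(V,W)\to\operatorname{Hom}(K,W)\to\operatorname{Ext}^1(J,W)=0$$

then gives $\operatorname{Hom}(K,W)=0$. Apply induction to $(K,W)$ and $(J,W)$, and use (c). ∎

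To *specialize a block of weight $v$ at $x$* means to set $v_i$ variables of colour $i$ equal to $xq^{\tau(i)}$, for every $i$. Let $r$ be a wheel polynomial whose weight is at least $v+w$ in every coordinate. Write $r_{v,w}(x,y)$ for the result of specializing disjoint blocks of weights $v,w$ at $x,y$, leaving any other variables free. By symmetry, the choice of blocks does not matter.

**Lemma 3.** *If representations $V,W$ have dimension vectors $v,w$ and $\operatorname{Hom}(V,W)=0$, then $(y-q^2x)^{v\cdot w}$ divides $r_{v,w}(x,y)$ for every such $r$.*

*Proof.* Let $\mathcal G$ be the set of pairs $(v,w)$ for which this divisibility holds for every wheel polynomial of weight at least $v+w$. We check the hypotheses of Lemma 2. Property (a) is trivial.

In both cases of (b) we have $v\cdot w=1$, so it suffices to show vanishing at $y=q^2x$.

- For $(\alpha_i+\alpha_j,\alpha_j)$, the variable of colour $i$ is $t=xq^{\tau(i)}$, and those of colour $j$ are $q^{-1}t$ and $qt$.
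- For $(\alpha_i,\alpha_i+\alpha_j)$, the variable of colour $j$ is $t=xq^{\tau(i)+1}$, and those of colour $i$ are $q^{-1}t$ and $qt$.

In each case $r$ vanishes by a wheel condition.

For (c), suppose $(v',w),(v'',w)\in\mathcal G$. Specialize three disjoint blocks of weights $v',v'',w$ at independent variables $x',x'',y$. The result is divisible by $(y-q^2x')^{v'\cdot w}$ and by $(y-q^2x'')^{v''\cdot w}$. These have no common factor, so the result is divisible by their product. Setting $x'=x''=x$ gives $(v'+v'',w)\in\mathcal G$. The second argument is treated in the same way. ∎

## 5. Proof of the theorem

Let $\alpha<\beta$ be minimal, and put $m=\alpha\cdot\beta$. Take $R=r/D_{\alpha+\beta}\in\mathcal S_{\alpha+\beta}$. Let $R(x,y)$ be obtained by specializing blocks of weights $\alpha,\beta$ at $x,y$.

By (1) and (4),

$$\begin{aligned}
\langle R,f_\alpha(x)f_\beta(y)\rangle&=c_\alpha c_\beta\,\frac{R(x,y)}{Z_{\alpha,\beta}(x,y)}\quad\text{expanded for }|x|\ll|y|,\\
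\langle R,f_\beta(y)f_\alpha(x)\rangle&=c_\alpha c_\beta\,\frac{R(x,y)}{Z_{\beta,\alpha}(y,x)}\quad\text{expanded for }|x|\gg|y|,
\end{aligned}\tag{6}$$

where $Z_{v,w}(x,y)=\prod_{i,j}\zeta_{ij}\big(xq^{\tau(i)}/yq^{\tau(j)}\big)^{v_iw_j}$. Collecting the factors with $i=j$, $i\to j$ and $j\to i$ gives

$$Z_{v,w}(x,y)=\left(\frac{x-q^{-2}y}{x-y}\right)^{v\cdot w}\left(\frac{x-y}{x-q^{-1}y}\right)^{v\cdot w-\chi(v,w)}\left(\frac{x-q^2y}{x-qy}\right)^{v\cdot w-\chi(w,v)}.$$

Set

$$h=\frac{(x-q^2y)(x-q^{-2}y)}{(x-qy)(x-q^{-1}y)} .$$

This function is symmetric in $x,y$ and equals $\kappa^2$ at $x=y$. Lemma 1 gives $\chi(\alpha,\beta)=-1$ and $\chi(\beta,\alpha)=0$, so

$$Z_{\alpha,\beta}(x,y)=\frac{x-y}{x-q^{-1}y}\,h^m,\qquad Z_{\beta,\alpha}(y,x)=\frac{qx-q^{-1}y}{x-q^{-1}y}\,h^m.\tag{7}$$

The same count shows that $D_{\alpha+\beta}$ specializes to $(x-q^{-1}y)^{m+1}(x-qy)^m$ times a unit of $\mathbb K[x^{\pm1},y^{\pm1}]$. Therefore

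$$P(x,y):=(x-q^{-1}y)\,h^{-m}R(x,y)=\text{unit}\cdot\frac{r_{\alpha,\beta}(x,y)}{(y-q^2x)^m(x-q^2y)^m}.$$

By Lemma 1 and (F3), $\operatorname{Hom}(V_\alpha,V_\beta)=\operatorname{Hom}(V_\beta,V_\alpha)=0$. Lemma 3, applied in both orders, shows that **$P$ is a Laurent polynomial**.

By (6) and (7), the pairing of $R$ with the left side of (2) is

$$c_\alpha c_\beta\,P(x,y)\left(\frac1{x-y}\bigg|_{|x|\ll|y|}-\frac1{x-y}\bigg|_{|x|\gg|y|}\right)=-c_\alpha c_\beta\,x^{-1}\,\delta\!\left(\frac xy\right)P(x,x).$$

Finally,

$$P(x,x)=x(1-q^{-1})\kappa^{-2m}R(x,x),\qquad c_\alpha c_\beta\,(q^{-1}-1)\,\kappa^{-2m}=c_{\alpha+\beta}.$$

The pairing is therefore $\delta(x/y)\,c_{\alpha+\beta}R(x,x)$. By (1), this is the pairing of $R$ with the right side of (2). Since $R$ was arbitrary, the theorem follows. ∎
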